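# Exact cancellation of photon and quark PDFs in high-mass di-lepton production

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that photon-induced di-lepton production can be separated from Drell–Yan production by the lepton angles alone, for arbitrary virtualities of both photons. We then derive a sum rule for τ-pair spins in which the quark and gluon distributions also cancel, through next-to-leading order in QCD. Lepton-universal Z′-bosons and contact interactions violate it.

## 1. Introduction

Wide Z′-bosons and Contact Interactions (CI) are sought at the Large Hadron Collider (LHC) in lepton pairs of invariant mass $M\gtrsim1$ TeV. They distort the Standard Model (SM) spectrum smoothly, so they can be confused with errors in the parton distribution functions (PDFs).

Refs. [1,2] showed that the sensitivity of these searches depends on the photon PDF, through the photon-induced (PI) processes that accompany Drell–Yan (DY) production. The Forward Backward Asymmetry (AFB) cancels this dependence only partly, since PI events remain in its denominator. With the LUXqed set [3], Ref. [1] found a photon PDF error below 0.2% of the spectrum. The structure-function calculation [4] has since reached percent accuracy on the PI rate with both photons off shell.

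The larger problem now lies with the quarks. Their PDFs can change the sign of the AFB [5] and absorb a CI signal [6]. The best current analyses fit PDFs and new physics together [7–9]. In projections for the High-Luminosity LHC, this roughly doubles the allowed intervals of the oblique parameters $W$ and $Y$ [8].

In this article we construct observables from which the PDFs cancel. Sections 2 and 3 remove the real and virtual PI contributions from the cross section and the AFB, for any lepton flavour. Section 4 also removes the quark and gluon PDFs, for τ pairs. Section 5 gives the response to new physics and the statistical cost. Each process is taken at lowest order in the electroweak couplings, and lepton, light-quark and proton masses are neglected.

## 2. Real and virtual photon processes at complex angles

The different angular shapes of DY and real-photon events have been used to fit the photon PDF [10]. With virtual photons the PI shape itself depends on the proton structure. We therefore look for a property shared by all possible shapes. The tool is continuation to unphysical angles, an idea which goes back to Chew [11].

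Fix the di-lepton momentum $q$ and work in its rest frame. The beams have momenta $k_i=E_i(1,\hat k_i)$. We use Collins–Soper axes [12], with $\hat z$ along $\hat k_1-\hat k_2$ and $\hat y$ normal to both beams. At $q_T=0$ any normal will do. The $\ell^-$ direction is $n(\theta,\phi)$, with tangent unit vectors $e_\theta,e_\phi$.

The pair is produced in one of two spin states, labelled by the chirality $\lambda=R,L=+,-$. We choose phases so that the lepton current is $j_\lambda\propto(0,e_\lambda^*)$, where $e_\lambda=(e_\theta+i\lambda e_\phi)/\sqrt2$. Let $\rho_{\lambda\lambda'}(n)$ be the spin density matrix, normalised so that $\mathrm{tr}\,\rho$ is the differential cross section.

**Drell–Yan production.** To all orders in QCD, and with any Z′ or vector CI, the amplitude is linear in $j_\lambda$. Hence

$$\rho^{\rm DY}_{\lambda\lambda'}=\frac{3}{4\pi}\,H^{ij}_{\lambda\lambda'}\,e^{i*}_\lambda e^j_{\lambda'},\tag{1}$$

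where $H_{\lambda\lambda'}$ does not depend on $n$. With $H=\mathrm{Re}(H_{LL}+H_{RR})$, the spin sum is

$$\mathrm{tr}\,\rho^{\rm DY}=\frac{3}{8\pi}\left(\mathrm{tr}H-n\cdot H\cdot n\right)+\frac{F\cdot n}{2\pi}\tag{2}$$

for a real vector $F$. Thus $\sigma_{\rm DY}=\mathrm{tr}H$ and $\sigma_F-\sigma_B=F_z$. We define the quadrupole moments

$$T_{\lambda\lambda'}=2\left(2H^{yy}_{\lambda\lambda'}-H^{xx}_{\lambda\lambda'}-H^{zz}_{\lambda\lambda'}\right),\qquad T=T_{LL}+T_{RR}.\tag{3}$$

The usual angular coefficients are $A_0=2H^{zz}/\mathrm{tr}H$ and $A_2=2(H^{yy}-H^{xx})/\mathrm{tr}H$, so

$$T=\sigma_{\rm DY}\left[1-\tfrac32(A_0-A_2)\right].\tag{4}$$

The Lam–Tung relation [13] states that $A_0=A_2$ through $O(\alpha_s)$. Therefore $T$ equals the DY cross section through next-to-leading order (NLO). At higher orders it remains a pure DY quantity.

**Photon-induced production.** Let photons of momenta $q_1+q_2=q$ and virtualities $Q_i^2=-q_i^2$ attach to the lepton line. For given proton remnants they are described by currents $J_1,J_2$ which do not depend on $n$. The cross section is an incoherent sum over remnants [4,14]. We leave the currents arbitrary, which covers elastic and inelastic emission alike.

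Put $p=(p_{\ell^-}-p_{\ell^+})/2=(0,Mn/2)$ and $d=(q_2-q_1)/2$, and write $\tilde a=\gamma\cdot a$. The amplitude is

$$\mathcal A_\lambda=\bar u\left[\frac{\tilde J_1(\tilde p+\tilde d)\tilde J_2}{(p+d)^2}+\frac{\tilde J_2(\tilde p-\tilde d)\tilde J_1}{(p-d)^2}\right]v.\tag{5}$$

Let $\kappa$ be the three-momentum of $q_1$ and $\nu=(M^2+Q_1^2+Q_2^2)/2$. Then

$$(p\pm d)^2=-\nu(1\mp b\cdot n),\qquad b=\frac{M\kappa}{\nu},\qquad |b|^2=1-\frac{Q_1^2Q_2^2}{\nu^2}.\tag{6}$$

Reducing the three Dirac matrices gives $\bar u\tilde J_1\tilde a\tilde J_2v=\Sigma(a)+\Pi(a)$, where

$$\Sigma(a)=(J_1\cdot a)(J_2\cdot j_\lambda)+(J_2\cdot a)(J_1\cdot j_\lambda)-(J_1\cdot J_2)(a\cdot j_\lambda)$$

and $\Pi(a)=\pm i\epsilon(J_1,a,J_2,j_\lambda)$. Exchanging the currents reverses the sign of $\Pi$ only. Therefore

$$\mathcal A_\lambda=-\frac2\nu\,\frac{\Sigma(p)+\Pi(d)+(b\cdot n)\,[\Sigma(d)+\Pi(p)]}{1-(b\cdot n)^2}.\tag{7}$$

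Since $p$ and $j_\lambda$ are both spatial, $\Pi(p)$ contains them only through $n\times e^*_\lambda=i\lambda e^*_\lambda$. This removes one power of $n$ and leaves

$$\mathcal A_\lambda=\frac{e_\lambda^*\cdot(\alpha_\lambda+B_\lambda n)}{1-(b\cdot n)^2},\tag{8}$$

with a constant vector $\alpha_\lambda$ and a constant matrix $B_\lambda$. Replacing either photon by a Z changes only these constants, so the Z-initiated terms of Ref. [4] are covered too.

**Allowed values of $b$.** Each remnant momentum $k_i-q_i$ lies in the closed forward light cone. As $k_i$ is null, $q_i$ cannot be forward timelike. Nor can it lie in the closed backward cone, because the other photon would then be forward timelike. So each $q_i$ is either spacelike, or null and parallel to its beam. By Eq. (6), $|b|\le1$, with equality only for a real photon, when $b=\hat k_1$ or $b=-\hat k_2$.

The condition $(k_i-q_i)^2\ge0$ now gives $k_i\cdot q_i\le0$, that is, $q_1^0\le\kappa\cdot\hat k_1$ and $q_2^0\le-\kappa\cdot\hat k_2$. Their sum is $M\le\kappa_z|\hat k_1-\hat k_2|$, so $\kappa_z\ge M/2$. Since $Q_i^2\le s$, the squared collider energy,

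$$b_z\ge b_0\equiv\frac{M^2}{M^2+2s}>0.\tag{9}$$

The allowed $q_1$, and hence the allowed $b$, form a compact set.

**Continuation.** At fixed $\phi$ put $\theta=\vartheta-i\chi$. Write $b\cdot n=\beta\cos(\theta-\theta_0)$, where $0<\beta\le1$, and set $\cosh\eta=1/\beta$. Then

$$1-(b\cdot n)^2=\beta^2\sin(\theta-\theta_0+i\eta)\sin(\theta-\theta_0-i\eta).$$

We use $|\sin(x+iy)|\ge|\sin x|\cosh y$ and $\cosh(\chi+\eta)\cosh(\chi-\eta)\ge\cosh^2\chi$. The function $\beta\sin(\vartheta-\theta_0)$ equals $b_z$ at $\vartheta=\pi/2$ and has slope at most one in modulus. Thus

$$|1-(b\cdot n)^2|\ge\tfrac14b_0^2\cosh^2\chi\qquad\text{for }|\vartheta-\pi/2|\le b_0/2.\tag{10}$$

The numerator of Eq. (8) is $O(\cosh^2\chi)$. Every PI amplitude is therefore analytic and bounded in this strip, and so is the continuation of its complex conjugate.

The bound survives the sum over remnants. Let the acceptance $\Omega$ be the closure of a non-empty open set of directions, not containing $\pm\hat k_{1,2}$. A lepton $p_T$ cut excludes these four points. Let $\mathcal K$ be the set of matrices $\mathcal A_\lambda\mathcal A^*_{\lambda'}$ of the form (8), with allowed $b$ and unit rate in $\Omega$.

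For real angles the denominator is at most one, so the numerators have $L^2(\Omega)$ norm at most one. They belong to a fixed finite-dimensional space of analytic functions. Hence $\mathcal K$ is compact and the bound in the strip is uniform on it. The full PI contribution is

$$\rho^{\rm PI}=\int_{\mathcal K}\rho\,d\mu(\rho),\tag{11}$$

where $\mu$ is a positive measure of total mass $\sigma_{\rm PI}(\Omega)$. Any such integral, even with a finite signed measure, is bounded in the strip. It is also real-analytic on the sphere away from $\pm\hat k_{1,2}$ and the coordinate poles.

The DY term, in contrast, grows. At $\theta=\pi/2-i\chi$ and $\chi\to\infty$ we have $e_\theta/\cosh\chi\to-\zeta$, with $\zeta=(-i\cos\phi,-i\sin\phi,1)$, while $e_\phi$ is constant. So

$$\frac{\rho^{\rm DY}_{\lambda\lambda'}}{\cosh^2\chi}\to\frac3{8\pi}\,\zeta\cdot H_{\lambda\lambda'}\cdot\zeta.\tag{12}$$

The azimuthal average of $(6\cos2\phi-1)\,\zeta\cdot H_{\lambda\lambda'}\cdot\zeta$ is $T_{\lambda\lambda'}/2$. This proves our first result.

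**Result 1.** *For $\rho=\rho^{\rm DY}+\rho^{\rm PI}$, with any photon virtualities and any proton structure functions,*

$$T_{\lambda\lambda'}=\frac83\lim_{\chi\to\infty}\frac1{\cosh^2\chi}\int_0^{2\pi}d\phi\,(6\cos2\phi-1)\,\rho_{\lambda\lambda'}\!\left(\frac\pi2-i\chi,\phi\right).\tag{13}$$

The trace of this formula requires no spin measurement, so it applies to electrons and muons.

## 3. Photon PDF uncertainties

Data cannot be continued directly to complex angles. We now show that the same information is carried by weighted event counts inside the acceptance. For a Hermitian $2\times2$ weight $w(n)$, write $\langle w,\rho\rangle=\int_\Omega d^2n\,\mathrm{tr}(w\rho)$.

**Result 2.** *Let $\mathcal O$ be a real linear combination of $T_{LL}$, $T_{RR}$, $\mathrm{Re}\,T_{LR}$ and $F_z$. For every $\varepsilon>0$ there is a bounded weight $w$, depending only on $\mathcal O,q,s,\Omega$ and $\varepsilon$, such that:*

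- *(a) $\langle w,\rho^{\rm DY}\rangle=\mathcal O$ for every DY distribution;*
- *(b) every PI term with at least one real photon contributes exactly zero;*
- *(c) $|\langle w,\rho^{\rm PI}\rangle|\le\varepsilon\,\sigma_{\rm PI}(\Omega)$ for arbitrary virtualities and structure functions.*

*For $\mathcal O=T$ or $F_z$, the weight can be chosen spin independent.*

*Proof.* Suppose a distribution of the form (1) agrees on $\Omega$ with an integral (11) over a finite signed measure. By analyticity they agree on the whole punctured sphere, so the DY distribution is bounded in the strip. Equation (12) then gives $\zeta\cdot H_{\lambda\lambda'}\cdot\zeta=0$ for all $\phi$. This forces the symmetric part of $H_{\lambda\lambda'}$ to be proportional to the identity, and so $T_{\lambda\lambda'}=0$. The first term of Eq. (2) is now constant, and boundedness of the second requires $F\cdot\zeta=0$ for all $\phi$, so $F=0$. We have shown:

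(∗) *A DY distribution which equals a signed superposition of PI distributions on $\Omega$ has $\mathcal O=0$.*

Let $\mathcal D$ be the real vector space of distributions (1). Let $\mathcal V$ be the span of the members of $\mathcal K$ with $|b|=1$. It is finite-dimensional, because $b$ then takes only two values. By (∗), $\mathcal O$ extends to a linear functional on $\mathcal E=\mathcal D+\mathcal V$ which vanishes on $\mathcal V$. For a basis $f_a$ of $\mathcal E$, with Gram matrix $G_{ab}=\langle f_a,f_b\rangle$, the weight

$$w_0=\sum_{a,b}\mathcal O(f_a)\,(G^{-1})_{ab}\,f_b\tag{14}$$

satisfies (a) and (b). So does $w_0-w_\perp$, for any bounded $w_\perp$ orthogonal to $\mathcal E$.

To obtain (c), it suffices that the function $\rho\mapsto\langle w_0,\rho\rangle$ on $\mathcal K$ be a uniform limit of functions $\rho\mapsto\langle w_\perp,\rho\rangle$. Suppose it is not. By the Hahn–Banach and Riesz theorems there is then a finite signed measure $\mu$ on $\mathcal K$ for which $f=\int\rho\,d\mu$ is orthogonal to every $w_\perp$, while $\langle w_0,f\rangle\ne0$.

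The component of $f$ orthogonal to $\mathcal E$ is itself an admissible $w_\perp$, so it vanishes. Thus $f=f_{\mathcal D}+f_{\mathcal V}$, with $f_{\mathcal D}\in\mathcal D$ and $f_{\mathcal V}\in\mathcal V$. Applying (∗) to $f_{\mathcal D}=f-f_{\mathcal V}$ gives $\langle w_0,f\rangle=\mathcal O(f_{\mathcal D})=0$, a contradiction. The same argument applied to $\mathrm{tr}\,\rho$ gives the spin-independent weights. ∎

In the terminology of Ref. [1], the double-dissociative and single-dissociative terms cancel identically. The term with two virtual photons is suppressed by any chosen factor. The statements hold at each $q$ and can be integrated over a bin. With $y$ the pair rapidity, the ratio $\int\mathrm{sgn}(y)F_z\big/\int T$ is the reconstructed DY AFB through NLO, now with the PI events removed from its denominator.

In $\gamma q\to\ell^+\ell^-q$ the real photon may also attach to the quark line. That amplitude is linear in $j_\lambda$, so its square is part of $\rho^{\rm DY}$. Its interference with Eq. (8) lies in a finite-dimensional space and grows only as $\cosh\chi$. When $\mathcal O$ involves only the $T_{\lambda\lambda'}$, we may add this space to $\mathcal V$, because the proof then needs only growth slower than $\cosh^2\chi$. The interference then cancels exactly as well.

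The weights increase the statistical error, and we have no bound on this increase as $\varepsilon\to0$. It can be computed in Born kinematics, with two real photons and a small PI fraction. Let $c=\cos\theta$ and $|c|<c_0$. The even DY shape is $1+c^2$, and the PI shape is $(1+c^2)g$ with $g=1/(1-c^2)$. The integrals $I_k=\int_0^{c_0}(1+c^2)g^k\,dc$ are

$$I_0=c_0+\frac{c_0^3}3,\qquad I_1=2\,\mathrm{artanh}\,c_0-c_0,\qquad I_2=\frac{c_0}{1-c_0^2}.$$

The weight

$$w=\frac{I_0\,(I_2-I_1g)}{I_0I_2-I_1^2}\tag{15}$$

preserves the fiducial DY rate and removes the PI rate. It has the least variance, because any other such weight differs from it by a function orthogonal to $1$ and $g$ in the DY measure. Its variance exceeds that of plain counting by the factor $I_0I_2/(I_0I_2-I_1^2)$. For central pairs with lepton pseudorapidities below 2.5, $c_0=\tanh2.5$ and this factor is 1.50.

## 4. Quark and gluon PDF uncertainties

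The moments $T_{\lambda\lambda'}$ still depend on the quark and gluon PDFs. For τ pairs three of them are accessible. The rate and the polarisation give $T_{LL}$ and $T_{RR}$, and the transverse spin correlation gives $\mathrm{Re}\,T_{LR}$.

On an isolated narrow resonance the τ polarisation is known to be independent of the PDFs [15], because production and decay factorise. Transverse correlations at the Z pole were studied in Ref. [16]. In the continuum, interference destroys this factorisation, and the spin matrix is computed as a PDF-weighted average over flavours [17]. We show that one combination of its entries is independent of the weights. We have not found this relation in earlier work.

For a quark $f$ of chirality $h$, the Born couplings are

$$a^{fh}_\lambda=e_fe_\ell+\frac{g^f_hg^\ell_\lambda}{s_W^2c_W^2}\,\frac{M^2}{M^2-M_Z^2+iM_Z\Gamma_Z},\qquad S^f_{\lambda\lambda'}=\sum_ha^{fh}_\lambda a^{fh*}_{\lambda'},\tag{16}$$

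where $g=I_3-e\,s_W^2$, and $s_W,c_W$ are the sine and cosine of the weak mixing angle.

Call a term in the squared DY amplitude *single-line* if both electroweak currents lie in the same massless quark trace. All terms through $O(\alpha_s)$ are of this kind. So is the $\gamma q$ term assigned to $\rho^{\rm DY}$ above.

Chirality is conserved along the trace, so the couplings enter it as $\sum_ha^{fh}_\lambda a^{fh*}_{\lambda'}(1+h\gamma_5)/2$. After the sum over unobserved particles and spins, the $\gamma_5$ part is a pseudotensor built from $k_1,k_2$ and $q$. Reflection of the $y$ axis leaves these vectors unchanged, so its $xx$, $yy$ and $zz$ components vanish.

The remaining part is $S^f_{\lambda\lambda'}$ times the hadronic tensor of a vector current, which carries no lepton label. Since $S^c=S^u$ and $S^s=S^b=S^d$, we obtain

$$T_{\lambda\lambda'}=X_u\,S^u_{\lambda\lambda'}+X_d\,S^d_{\lambda\lambda'}.\tag{17}$$

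The two real numbers $X_u,X_d$ contain all the PDFs and all the single-line QCD corrections. They can be eliminated between the three observables. Define

$$P=\frac{T_{RR}-T_{LL}}T,\qquad C=\frac{2\,\mathrm{Re}\,T_{LR}}T.$$

The vector-current tensor obeys the Lam–Tung relation, so through NLO $T_{\lambda\lambda'}=\mathrm{tr}H_{\lambda\lambda'}$, and $P$ is the ordinary DY $\tau^-$ polarisation.

**Result 3.** *For arbitrary PDFs the SM satisfies, at each $M$,*

$$\det\begin{pmatrix}T_{LL}&T_{RR}&\mathrm{Re}\,T_{LR}\\S^u_{LL}&S^u_{RR}&\mathrm{Re}\,S^u_{LR}\\S^d_{LL}&S^d_{RR}&\mathrm{Re}\,S^d_{LR}\end{pmatrix}=0.\tag{18}$$

*This holds through NLO in QCD, and for single-line terms at every order. For $M\gg M_Z$, with $r=s_W^2/c_W^2$, it becomes*

$$(9+18r-55r^2)+(9+18r+33r^2)\,P-(36r-44r^2)\,C=0.\tag{19}$$

*Proof.* Equation (18) follows from Eq. (17). For $M\gg M_Z$, Eq. (16) reduces to $W^3$ and hypercharge exchange. Up to a common factor,

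$$a_L=\tfrac12(I_3+rY_f),\qquad a_R=rY_f,$$

where $I_3$ and $Y_f=e_f-I_3$ are the quark quantum numbers. Their sums over $h$ are

| | $\sum I_3^2$ | $\sum I_3Y_f$ | $\sum Y_f^2$ |
|---|---|---|---|
| up type | 1/4 | 1/12 | 17/36 |
| down type | 1/4 | −1/12 | 5/36 |

Both rows satisfy $\sum_h(9Y_f^2-18I_3Y_f-11I_3^2)=0$. Substituting $Y_f=a_R/r$ and $I_3=2a_L-a_R$ gives

$$(9+18r-11r^2)\,S^f_{RR}-44r^2\,S^f_{LL}-(36r-44r^2)\,S^f_{LR}=0.$$

By Eq. (17) the $T_{\lambda\lambda'}$ obey the same equation, which is Eq. (19). ∎

At $s_W^2=1/4$, which is close to the running value at a few TeV, the sum rule reads

$$\boxed{\;\Delta\equiv10+21P-8C=0\;}\tag{20}$$

As a check, the couplings can then be rescaled to $(a_L,a_R)=(9I_3+3Y_f,\,6Y_f)$, giving

| | left-handed quark | right-handed quark | $(S_{LL},S_{RR},S_{LR})$ | $P$ | $C$ |
|---|---|---|---|---|---|
| up type | (5, 1) | (2, 4) | (29, 17, 13) | −6/23 | 13/23 |
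| down type | (−4, 1) | (−1, −2) | (17, 5, −2) | −6/11 | −2/11 |

Both $P$ and $C$ depend strongly on the flavour, but each row satisfies Eq. (20).

The determinant (18) is linear in the $T_{\lambda\lambda'}$, so it can be taken as $\mathcal O$ in Result 2. This gives one weighted event count, inside the acceptance, to which NLO QCD DY production and the tree-level $\gamma\gamma$ and $\gamma q$ channels all contribute exactly zero. The cancellation holds for every quark, antiquark, gluon and photon PDF.

## 5. Effects in Z′-boson searches

The familiar PDF-independent tests are blind to lepton-universal vector interactions. Such interactions leave the $\mu/e$ ratio unchanged, and they preserve both the form (1) and the Lam–Tung relation. They do change $\Delta$.

We take $s_W^2=1/4$, $M\gg M_Z$ and generation-universal couplings. Equation (17) still holds, with modified $a^{fh}_\lambda$. If $x$ is the up-type share of the DY rate, then through NLO

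$$\Delta=x\Delta_u+(1-x)\Delta_d,\qquad\Delta_f=\frac{31S^f_{RR}-11S^f_{LL}-16\,\mathrm{Re}\,S^f_{LR}}{S^f_{LL}+S^f_{RR}}.\tag{21}$$

So $\Delta$ lies between $\Delta_u$ and $\Delta_d$ for any PDFs which give non-negative up-type and down-type rates.

A Sequential Standard Model Z′ multiplies the Z term by

$$\xi=1+\frac{M^2}{M^2-M_{Z'}^2+iM_{Z'}\Gamma_{Z'}}.$$

The rescaled couplings become $(a_L,a_R)=\tfrac92e_f(1,1)+6\xi g^f_h(1,-1)$, and

$$\Delta_u=18\,\frac{2-7\,\mathrm{Re}\,\xi+5|\xi|^2}{18+5|\xi|^2},\qquad\Delta_d=18\,\frac{1-14\,\mathrm{Re}\,\xi+13|\xi|^2}{9+13|\xi|^2}.\tag{22}$$

Both vanish at $\xi=1$. For the benchmark of Ref. [1], with $M_{Z'}=3$ TeV and $\Gamma_{Z'}/M_{Z'}=20\%$, they take the values

| $M$ (TeV) | 1.5 | 2.0 | 2.5 | 3.0 |
|---|---|---|---|---|
| $\Delta_u$ | −0.37 | 0.68 | 9.5 | 15.2 |
| $\Delta_d$ | −2.8 | −1.9 | 18.2 | 16.9 |

In Ref. [1] the visibility of this benchmark in the mass spectrum depended on the PDF set. Here the SM gives $\Delta=0$, and the signal gives $15.2\le\Delta\le16.9$ at the pole, for every such set.

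A CI adds real shifts $\delta_{h\lambda}$ to the rescaled couplings of each flavour. To first order,

$$\Delta_u=\tfrac9{23}\left(-7\delta_{LL}-\delta_{LR}-6\delta_{RL}+12\delta_{RR}\right),\qquad\Delta_d=\tfrac9{11}\left(4\delta_{LL}+7\delta_{LR}+3\delta_{RL}-6\delta_{RR}\right).\tag{23}$$

Each of the eight chiral couplings, taken alone, therefore violates the sum rule at linear order.

The oblique parameters multiply $W^3$ and hypercharge exchange by $1-WM^2/M_W^2$ and $1-YM^2/M_W^2$ respectively [18]. A common rescaling leaves $\Delta$ unchanged, so to first order their effect is that of $\delta_{LL}=-9I_3(W-Y)M^2/M_W^2$. Hence

$$\Delta=K\,(W-Y)\frac{M^2}{M_W^2},\qquad\frac{567}{46}\le K\le\frac{162}{11}.\tag{24}$$

The coefficient lies between 12.3 and 14.7 whatever the flavour composition. A non-zero $W$ of the kind that global fits can absorb [6,7] cannot be absorbed in $\Delta$.

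To gauge the statistics required, consider $N$ ideally reconstructed Born-level DY events with full acceptance. Let $h^\mp$ be the unit polarimetric vectors of the $\tau^\mp$ decays, signed so that they analyse the spins. Their distribution is linear in each vector. It gives $\langle h^\mp_n\rangle=P/3$ and $\langle h_i^-h_j^+\rangle=C_{ij}/9$, where $C_{ij}$ is the spin-correlation matrix.

The two spin states have $C_{nn}=1$ and $C_{\theta\theta}-C_{\phi\phi}=-4\,\mathrm{Re}\,\rho_{LR}/\mathrm{tr}\,\rho$. At Born level Eq. (1) gives $\rho_{LR}=-(3/16\pi)\,T_{LR}\sin^2\theta$. Unbiased estimators are therefore

$$\hat P=\tfrac32(h_n^-+h_n^+),\qquad\hat C=9\,(h^-_\theta h^+_\theta-h^-_\phi h^+_\phi).$$

They have $\langle\hat P^2\rangle=2$, $\langle\hat C^2\rangle=18$ and $\langle\hat P\hat C\rangle=0$. In the SM the error on $\Delta$ is then

$$\sqrt{\frac{2\cdot21^2+18\cdot8^2-10^2}N}\simeq\frac{44}{\sqrt N}.\tag{25}$$

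The benchmark Z′ shifts $\Delta$ by three such errors with about 75 ideal events at its pole. The value $W=8\times10^{-5}$ of Ref. [7] would need about $5\times10^4$ events at 2 TeV, which is beyond the High-Luminosity LHC. Detector effects and the weights of Result 2 would raise both numbers.

## 6. Conclusions

As the di-lepton samples grow, searches for broad signals are increasingly limited by our knowledge of the proton. Earlier work reduced this limitation by determining the PDFs better, or by using ratios in which they partly cancel.

We have shown that the cancellation can be made complete. For any lepton flavour, the angular distribution separates the NLO DY cross section and AFB from the PI contribution, with no information on the real or virtual photon flux. For τ pairs, the sum rule (18) is also independent of the quark and gluon PDFs, and wide Z′-bosons and CI violate it.

The gain is in systematic error, and we do not claim a better mass reach at LHC luminosities. Transverse τ spin correlations will be difficult to measure at TeV energies. The cancellations also exclude electroweak loops and radiation from the leptons, which are sizeable at high mass. For the sum rule they exclude, in addition, terms with two quark traces or top-quark loops, which start at $O(\alpha_s^2)$. These corrections must be computed before a comparison with data. Apart from the remainder bounded in Result 2(c), the PDFs enter the SM prediction for the sum rule only through such higher-order terms.
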